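# Hybrid Arrays: How Many Phase Shifters Are Required to Prevent Beam Squint?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planar hybrid array avoids beam squint with a number of radio-frequency chains proportional to its bandwidth-aperture product. That count assumes that every chain feeds every element, and splitting the array into subarrays saves phase shifters only at the cost of more chains. This paper characterizes the tradeoff over all cascades of passive analog stages, however they are wired. For one stage it is determined within a constant factor, and the optimum subarrays are Kakeya sets rather than rectangles. For any number of stages it is determined up to logarithmic factors. With doubly logarithmically many stages the tradeoff disappears: the minimum number of chains is attained with about one phase shifter per element, and that many stages are necessary. The same limits govern true-time-delay architectures.

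## I. Introduction

A wideband signal takes several symbol periods to sweep a large aperture. Frequency-flat weights then cannot align the elements over the whole band, and the beam squints [2]. Hybrid arrays counter this by driving the analog network with several radio-frequency (RF) chains. Do, Lee, Heath, and Lozano [1] established how many: a square array steering in every direction needs about $\sqrt2\,\alpha$ chains, where

$$\alpha=\frac{\text{bandwidth}\cdot\text{side length}}{\text{speed of light}}.$$

A related dimensionality reduction appears in [3], and the count has since been carried to the near field [4].

The chains are only part of the cost [5]. With $N$ elements, the fully-connected network behind this count has about $\sqrt2\,\alpha N$ phase shifters. Rectangular subarrays lower that number, but for planar arrays they raise the number of chains by the same factor [1]. Many other networks have been proposed, among them dynamic subarrays [6], irregular subarrays [7], shared phase shifters [8], delay-phase precoders [9], and multilayer networks [10]. A bound on the number of layers is known for one narrowband family [11]. To our knowledge, no converse for squint-free steering covers arbitrary wirings. This leaves two questions:

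1. What is the best tradeoff between RF chains and phase shifters, over all ways of wiring the array?
2. Can both numbers be at their minimum at once and, if so, with how many analog stages?

The first answer has a closed form. With $N_{\sf PS}$ phase shifters arranged in $K$ stages, the required number of chains is the larger of $\sqrt2\,\alpha$ and the solution $N_{\sf RF}$ of

$$\frac{N_{\sf PS}}{N_{\sf RF}}=\left(\frac{N_{\sf PS}}{\alpha\sqrt N}\right)^{2^K}, \tag{1}$$

up to a constant and the square root of a logarithm inside the parentheses. Each added stage thus squares the ratio on the left. With the chains held at the threshold of [1], the phase shifters scale as follows.

| Stages | Phase shifters |
|---|---|
| $1$ | $\alpha N/\ln\alpha$ |
| $2$ | $N+\alpha N^{2/3}$ |
| $3$ | $N+\alpha N^{4/7}$ |
| $K\ge2$ | $N+\alpha N^{2^{K-1}/(2^K-1)}$ |

The first row is tight within a constant, and the others within $O((\ln N)^{2/3})$.

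The second answer is yes. With $\log_2\log_2\alpha+O(1)$ stages, $N+O(\alpha^2)$ phase shifters suffice. For a fixed fractional bandwidth, this number of stages is optimum up to an additive constant. The precise statements are (15), (20), and (22).

The underlying geometry is that of the Kakeya problem. Elements with a common delay lie on a line, which turns as the beam is steered. A hard-wired subarray is therefore efficient only if it contains a long segment in many directions. Our subarray bound is a version of Córdoba's inequality [12], proved by Bourgain's Fourier argument [13]. The single-stage wiring adapts the Kakeya constructions in [14]–[16]. The multistage wiring borrows the nesting used in fast Radon and butterfly algorithms [17], [18], and its repeated squaring recalls [19].

In the sequel, Sec. II sets up the model, Sec. III bounds the gain of an arbitrary subarray, and Sec. IV provides two building blocks. Secs. V and VI treat one and several stages, and Sec. VII gives an example. Sec. VIII covers delay lines, the near field, and the power normalization, and Sec. IX closes the paper.

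## II. System Model

### A. Array Model

The transmitter is a $\sqrt N\times\sqrt N$ uniform planar array of side $L$, and the receiver has one antenna. The bandwidth is $W$ and the carrier frequency is $f_{\rm c}$. Lengths are measured in units of $c/W$, so the side and the element spacing are

$$\alpha=\frac{WL}{c},\qquad \delta=\frac{\alpha}{\sqrt N}.$$

Half-wavelength spacing gives $\delta=W/(2f_{\rm c})$. We assume $\alpha\ge3$ and $\delta\le1/2$. Element $n$ is at $\mathbf r_n\in\mathbb R^2$.

### B. Channel Model

The channel is the line-of-sight one of [1]. For azimuth $\theta$ and zenith angle $\phi$, let $\mathbf u_\theta=[\cos\theta\ \ \sin\theta]^\top$ and $\tau_n=\sin\phi\;\mathbf u_\theta^\top\mathbf r_n$. At frequency $f_{\rm c}+fW$, with $f\in I=[-\frac12,\frac12]$, the response is

$$[\mathbf a(f)]_n=b_n e^{-j2\pi f\tau_n}, \tag{2}$$

where $b_n$ is the unit-modulus carrier term. Restricting the scan to zenith angles below $\phi_0$ amounts to multiplying $\alpha$ and $\delta$ by $\sin\phi_0$.

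### C. Signal Model

The analog network has layers of nodes numbered $0,\ldots,K$. Layer $0$ consists of the elements and layer $K$ of the $N_{\sf RF}$ chains. The other layers may have any size. The analog beamformer is

$$\mathbf W_{\sf a}=\mathbf W_1\cdots\mathbf W_K,\qquad \|\mathbf W_k\|\le1, \tag{3}$$

where stage $\mathbf W_k$ maps layer $k$ to layer $k-1$ and does not depend on $f$. The bound on the spectral norm expresses passivity. The usual hybrid array has $K=1$.

The entries that may be nonzero are called *links*. Their positions form the *wiring*, which is fixed. Their complex values may be chosen anew for each direction.

We charge one phase shifter per link, as in the usual count for fully- and partially-connected arrays. Fixed weights and switches are charged too, so a lens or a switch matrix is not free. As in the optimum beamformer of [1], amplitudes are adjustable; each such weight can be formed from two pure phase shifts [20]. The number of links is at most $N_{\sf PS}$, where $N_{\sf PS}\ge N$, and we write

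$$d=\frac{N_{\sf PS}}{N},\qquad \beta=\frac d\delta=\frac{N_{\sf PS}}{\alpha\sqrt N}. \tag{4}$$

Power is measured where the chains inject it, as is appropriate for passive networks [10], [21]. With the best digital beamformer, the gain is

$$g(f)=\max_{\|\mathbf w_{\sf d}\|=1}|\mathbf a^*(f)\mathbf W_{\sf a}\mathbf w_{\sf d}|^2=\|\mathbf W_{\sf a}^*\mathbf a(f)\|^2 . \tag{5}$$

Its average over the band is $g_{\sf avg}={\rm tr}(\mathbf W_{\sf a}^*\mathbf B\mathbf W_{\sf a})$, where $\mathbf B=\int_I\mathbf a(f)\mathbf a^*(f)\,df$.

In [1] the power is measured at the elements instead. The two gains agree whenever the nonzero columns of $\mathbf W_{\sf a}$ are orthonormal. This holds for the optimum beamformer of [1] and for every construction below. Sec. VIII-C addresses the remaining case.

### D. Squint-Free Criterion

Fix $\epsilon\in(0,1)$. A wiring is *squint-free* if it can attain $g_{\sf avg}\ge(1-\epsilon)N$ in every direction. Let $N_{\sf RF}^\star$ be the fewest chains of any squint-free wiring with at most $K$ stages and $N_{\sf PS}$ links. Throughout, $C$ denotes a constant that depends only on $\epsilon$ and may change between occurrences.

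The threshold of [1] enters through

$$\alpha^-=(1-\sqrt\epsilon)\sqrt2\,\alpha-1,\qquad \alpha^+=(1+\epsilon)\sqrt2\,\alpha+C_0, \tag{6}$$

where $C_0$ is a fixed, sufficiently large constant depending only on $\epsilon$. Regardless of $K$ and $N_{\sf PS}$, we have $N_{\sf RF}^\star\ge\alpha^-$. This is a nonasymptotic form of the converse in [1], and App. A includes a proof.

## III. Beam Squint in an Arbitrary Subarray

Consider the endfire direction at azimuth $\theta$. For a set $S$ of elements, let $\Lambda_\theta(S)$ be the largest eigenvalue of the submatrix of $\mathbf B$ indexed by $S$, with $\Lambda_\theta(\emptyset)=0$. Any $\mathbf w$ supported on $S$ with $\|\mathbf w\|\le1$ satisfies

$$\mathbf w^*\mathbf B\mathbf w\le\Lambda_\theta(S). \tag{7}$$

Without squint, $\Lambda_\theta(S)$ would equal $|S|$. With squint, it is shown in App. B that every $S$ obeys

$$\frac1{2\pi}\int_0^{2\pi}\Lambda_\theta(S)\,d\theta\le\Psi(|S|),\qquad \Psi(m)=\frac3\delta\sqrt{m\ln(e+m\delta^2)}. \tag{8}$$

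Whatever its shape, then, a subarray driven by one signal has a gain that grows essentially no faster than the square root of its size. We shall use that $\Psi(m)$ increases with $m$ while $\Psi(m)/m$ decreases.

## IV. Approaching Squint-Free Performance

The two building blocks of this section apply to (2) with arbitrary complex $b_n$.

### A. Strips

By oversampled interpolation (App. C), there exist $T>0$, an integer $R\le(1+\epsilon/2)T$, and a space $V$ of functions on $[0,T]$ of dimension at most $R$, with the following property. For every $f\in I$, the function $t\mapsto e^{-j2\pi ft}$ is uniformly within $\sqrt\epsilon/2$ of a member of $V$. All three objects depend only on $\epsilon$.

Partition the aperture into square *tiles* whose side is *dyadic*, meaning one of $\alpha,\alpha/2,\alpha/4,\ldots$. Given a tile $Q$ and an offset $t_0$, *strip* $i$ of $Q$ consists of its elements with

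$$iT\le\tau_n-t_0<(i+1)T.$$

Let $\mathcal V_{Q,i}$ be the space of vectors that vanish off this strip and have entries $b_n\varphi(\tau_n-t_0-iT)$ on it, for some $\varphi\in V$. Its dimension is at most $R$.

Collect orthonormal bases of all these spaces as the columns of a matrix $\mathbf U$, possibly padded with zero columns. Since the strips are disjoint, the nonzero columns are orthonormal. Approximating (2) strip by strip gives

$${\rm dist}\big(\mathbf a(f),{\rm range}\,\mathbf U\big)\le\frac{\sqrt\epsilon}{2}\|\mathbf a(f)\|. \tag{9}$$

Hence $\mathbf W_{\sf a}=\mathbf U$ yields $g(f)\ge(1-\epsilon/4)\|\mathbf a(f)\|^2$ at every frequency. The strips move with the beam, however, and the task is to realize $\mathbf U$ on a sparse fixed wiring.

### B. Cells

Alternatively, divide the aperture into $N'=\lceil5\alpha/\sqrt\epsilon\,\rceil^2\le C\alpha^2$ equal square *cells*. Let $\mathbf U_{\sf c}$ have one column per cell, equal to the normalized restriction of $(b_n)$ to that cell, or to zero if this restriction vanishes. This takes $N$ links, in fixed positions.

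Moving an element to the center of its cell changes $2\pi f\tau_n$ by at most $\pi\sqrt\epsilon/(5\sqrt2)<\sqrt\epsilon/2$. Therefore

$$\|\mathbf a(f)-\mathbf U_{\sf c}\mathbf a'(f)\|\le\frac{\sqrt\epsilon}2\|\mathbf a(f)\|. \tag{10}$$

Here $\mathbf a'(f)$ is the response (2) of the array of cell centers, with the norms of the restrictions as coefficients, so $\|\mathbf a'(f)\|=\|\mathbf a(f)\|$. In particular, one chain per cell gives a squint-free array with $d=1$ and $N_{\sf RF}\le C\alpha^2$.

## V. Single-Stage Networks

### A. Converse

Let $K=1$, and suppose that $g_{\sf avg}\ge\gamma N$ is attainable in every direction, with $0<\gamma\le1$. Let $S_v$ be the set of elements linked to chain $v$. Apply (7) to each column of $\mathbf W_{\sf a}$ and average over $\theta$. For any $m>0$, (8) and the monotonicity properties of $\Psi$ give

$$\gamma N\le\sum_v\Psi(|S_v|)\le\Psi(m)\Big(N_{\sf RF}+\frac{N_{\sf PS}}m\Big). \tag{11}$$

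Take $y=(6d/\gamma)^2$ and $m=2y\ln y/\delta^2$. Since $y\ge36$, we have $e+2y\ln y\le y^2$ and thus $\Psi(m)\le6\sqrt y\ln y/\delta^2$. Then $\Psi(m)N_{\sf PS}/m\le\gamma N/2$, which leaves

$$N_{\sf RF}\ge\frac{\gamma^2\alpha^2}{144\,d\ln(6d/\gamma)}. \tag{12}$$

### B. Kakeya Architecture

The logarithm in (12) is attainable. The freedom to exploit is the offset $t_0$, which decides the chains to which each strip is assigned.

Write the exponential in (2) as $e^{-j2\pi(f\sin\phi)\mathbf u_\theta^\top\mathbf r_n}$. Because $f\sin\phi\in I$, the strips and their spaces can be formed from $\mathbf u_\theta^\top\mathbf r_n$ in place of $\tau_n$, and (9) still holds for every $\phi$.

Use tiles of dyadic side $s\ge3$. App. D constructs a function $\psi$, with $|\psi(\theta)|\le5\sqrt s$, such that

$$\left|\left\{\left\lfloor\frac{\mathbf u_\theta^\top\mathbf r-\psi(\theta)}{T}\right\rfloor:0\le\theta<2\pi\right\}\right|\le\frac{Cs}{\ln s}\qquad\text{whenever }\|\mathbf r\|\le s. \tag{13}$$

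In the tile centered at $\mathbf r_Q$, set $t_0=\mathbf u_\theta^\top\mathbf r_Q+\psi(\theta)$. Give each tile $R$ chains for every strip index that can occur. Link an element to the chains of an index only if it receives that index for some $\theta$.

This wiring realizes $\mathbf U$ in every direction. By (13), it has at most $A_1s/\ln s$ links per element, where $A_1$ depends only on $\epsilon$. Since $|\mathbf u_\theta^\top\mathbf r_n-t_0|\le s/\sqrt2+5\sqrt s$ within a tile,

$$N_{\sf RF}\le\frac{\alpha^2}{s^2}\,R\left(\frac{\sqrt2\,s+10\sqrt s}{T}+2\right). \tag{14}$$

This is at most $C\alpha^2/s$, and it is at most $\alpha^+$ when $s=\alpha$.

To meet a given budget, let $x=d/A_1$. If $x\ge5$, choose the largest dyadic side $s\le x\ln x$. Then $s\ge3$ and $s/\ln s\le x$, so the budget is respected. Moreover, either $s=\alpha$ or $s>\frac12x\ln x$. If $x<5$, use one chain per cell.

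### C. Number of Required Phase Shifters

These constructions and (12), with $\gamma=1-\epsilon$, establish the first result.

> For $K=1$ and every $d\ge1$,
> $$\max\left\{\alpha^-,\frac{\alpha^2}{C\,d\ln(1+d)}\right\}\le N_{\sf RF}^\star\le\max\left\{\alpha^+,\frac{C\alpha^2}{d\ln(1+d)}\right\}. \tag{15}$$

In particular, the fewest phase shifters compatible with $\alpha^+$ chains satisfy

$$\frac{\alpha N}{C\ln\alpha}\le N_{\sf PS}\le\frac{C\alpha N}{\ln\alpha}. \tag{16}$$

The square subarrays of [1] give $d\,N_{\sf RF}\approx2\alpha^2$. They can thus be improved by a factor of order $\ln d$, and by no more, even with subarrays that are irregular, interleaved, or overlapping. Larger savings require more stages.

## VI. Multistage Networks

### A. Converse

A node with many outgoing links can reach many elements, but by (8) it delivers little gain per link. Such nodes can be discarded, layer by layer, at a small total loss. Each remaining node has a limited reach, and (8) then calls for many chains.

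App. E carries out this argument. It shows that, if $g_{\sf avg}\ge\gamma N$ is attainable in every direction with at most $K$ stages, then

$$N_{\sf RF}\ge\frac{N_{\sf PS}}{(2y\ln y)^{2^{K-1}}},\qquad y=\Big(\frac{384\,\beta}{\gamma}\Big)^2. \tag{17}$$

### B. Nested Architecture

Choose dyadic sides $1\le s_1\le\cdots\le s_K$, and use the offset $t_0=\min_n\tau_n$ in all tiles. The delays within a tile of side $s_k$ span at most $\sqrt2\,s_k$. Its nonempty strips therefore lie in a run of at most $\sqrt2\,s_k/T+2$ consecutive indices. Let $q_k$ be the least power of two not below this number. Then $q_{k-1}$ divides $q_k$, and

$$R^2q_k\le As_k,\qquad A=2R^2\big(\sqrt2/T+2\big).$$

The wiring is as follows.

- For each tile of side $s_k$, layer $k$ holds $q_k$ groups of $R$ nodes, numbered from $0$.
- Stage $1$ links every element to all the layer-$1$ nodes of its tile.
- Stage $k\ge2$ fully connects group $p$ of a tile to group $p\bmod q_{k-1}$ of each of its subtiles of side $s_{k-1}$.

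For a given direction, assign each nonempty strip $i$ of a layer-$k$ tile $Q$ to group $i\bmod q_k$. No group receives two strips. Let $\mathbf U_k$ be the matrix of Sec. IV-A, with the basis of $\mathcal V_{Q,i}$ placed in the columns of that group and with unused columns set to zero. Put $\mathbf U_0=\mathbf I$ and

$$\mathbf W_k=\mathbf U_{k-1}^*\mathbf U_k .$$

Clearly $\|\mathbf W_k\|\le1$, and $\mathbf W_1$ respects the wiring. For $k\ge2$, an entry of $\mathbf W_k$ is nonzero only if two strips intersect. This forces nested tiles and a common strip index, so the entry lies on a link.

Each $\mathcal V_{Q,i}$ is contained in the sum of the spaces $\mathcal V_{Q',i}$ over the subtiles $Q'$ of $Q$. Hence $\mathbf U_{k-1}\mathbf W_k=\mathbf U_k$, and so $\mathbf W_{\sf a}=\mathbf U_K$. By (9), the wiring is squint-free.

With $s_0=\delta$, counting gives

$$\text{links in stage }k\le\frac{A\alpha^2s_k}{s_{k-1}^2},\qquad N_{\sf RF}\le\frac{A\alpha^2}{s_K}. \tag{18}$$

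If $s_K=\alpha$, only groups $0,\ldots,\lfloor\sqrt2\,\alpha/T\rfloor$ of the last layer are ever used. Deleting the others leaves $N_{\sf RF}\le\alpha^+$.

By (18), each side can be roughly the square of the previous one. Suppose $d\ge16A$ and define

$$z=\frac{\beta}{16A}\ge\frac1\delta\ge2,\qquad \bar s_k=\delta\,2^kz^{2^k-1}. \tag{19}$$

For $k\ge1$, let $s_k$ be the largest dyadic side not exceeding $\bar s_k$, and stop adding stages if $s_k=\alpha$. Since $\bar s_1\ge2$, we have $s_1\ge1$. Every stage that is built has $s_{k-1}\ge\bar s_{k-1}/2$, so its links number at most

$$\frac{4A\alpha^2\bar s_k}{\bar s_{k-1}^2}=2^{-k}N_{\sf PS}.$$

The budget is thus respected. If the side $\alpha$ is reached within $K$ stages, then $N_{\sf RF}\le\alpha^+$. Otherwise,

$$N_{\sf RF}\le\frac{2A\alpha^2}{\bar s_K}\le\frac{N_{\sf PS}}{z^{2^K}}.$$

### C. Number of Required Phase Shifters

The nested architecture and (17) give the precise form of (1).

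> For every $K\ge1$ and $d\ge16A$,
> $$\max\left\{\alpha^-,\frac{N_{\sf PS}}{\big(C\beta\sqrt{\ln\beta}\,\big)^{2^K}}\right\}\le N_{\sf RF}^\star\le\max\left\{\alpha^+,\frac{N_{\sf PS}}{(\beta/C)^{2^K}}\right\}. \tag{20}$$
> The lower bound holds for all $d\ge1$, and $C$ does not depend on $K$, $N$, $\alpha$, or $d$.

To operate at the threshold, compare the two fractions in (20) with $\alpha^+$ and solve for $\beta$, using $N_{\sf PS}=\beta\alpha\sqrt N$. The fewest phase shifters compatible with $\alpha^+$ chains then satisfy

$$\frac{\alpha}{C}\Big(\frac N{\ln N}\Big)^{\mu}\le N_{\sf PS}\le C\big(N+\alpha N^{\mu}\big),\qquad \mu=\frac{2^{K-1}}{2^K-1}. \tag{21}$$

For the lower bound we took $\ln\beta\le\ln N$, since it is immediate when $\beta>N$. For $K\ge2$ we have $\mu\le2/3$. Together with $N_{\sf PS}\ge N$, this justifies the table in Sec. I.

### D. Number of Required Stages

Now use $\mathbf U_{\sf c}$ as a first stage, and apply the nested architecture to the $N'$ cell centers with $16A$ links per center. That array has side $\alpha$ and spacing $\delta'\le1/2$. In (19) we get $z=1/\delta'$, whereby $\bar s_k\ge2^{2^k-2}$. The side $\alpha$ is reached as soon as $2^k\ge2+\log_2\alpha$.

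The nested beamformer has zero rows wherever $\mathbf U_{\sf c}$ has zero columns, so the nonzero columns of their product are orthonormal. By (9) and (10), $\mathbf a(f)$ is within $\sqrt\epsilon\,\|\mathbf a(f)\|$ of the range of this product. This answers the second question.

> There is a wiring that attains $g(f)\ge(1-\epsilon)N$ at every frequency and in every direction, with
> $$N_{\sf RF}\le\alpha^+,\qquad N_{\sf PS}\le N+C\alpha^2,\qquad K\le1+\lceil\log_2(2+\log_2\alpha)\rceil. \tag{22}$$
> Conversely, for fixed $\epsilon$ and $\delta$, squint-free wirings with $N_{\sf RF}=O(\alpha)$ and $N_{\sf PS}=O(N)$ need $K\ge\log_2\log_2\alpha-O(1)$.

For the converse, $\beta$ is bounded while $N_{\sf PS}/N_{\sf RF}$ is at least of order $\alpha$. Thus (20) requires $2^K$ to be at least of order $\ln\alpha$.

With half-wavelength spacing, (22) amounts to $1+O\big((W/f_{\rm c})^2\big)$ phase shifters per element.

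## VII. Numerical Results

The constants above are not optimized, but a second stage already pays off at moderate sizes. Take the $128\times128$ half-wavelength array of [1], with $f_{\rm c}=300$ GHz and $W=30$ GHz. Then $\delta=0.05$ and $\alpha=6.4$. According to [1, Table I], eleven fully-connected chains attain at least $0.9959N$ at endfire on a one-degree azimuth grid.

Group the elements into $4\times4$ cells. The delay variance within a cell is $5\delta^2/4$. Projecting onto the range of $\mathbf U_{\sf c}$ therefore loses at most a fraction $\frac{\pi^2}{3}\cdot\frac54\delta^2<0.0103$ of the average gain.

Let a second stage span the projection of the eleven optimum beams onto that range. With $\mathbf P$ and $\mathbf P_{\sf c}$ the projectors onto the beams and onto the range of $\mathbf U_{\sf c}$,

$$\|\mathbf a-\mathbf P_{\sf c}\mathbf P\mathbf a\|^2\le\|\mathbf a-\mathbf P_{\sf c}\mathbf a\|^2+\|\mathbf a-\mathbf P\mathbf a\|^2 .$$

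The two losses at worst add, which gives the following guarantees on the same grid.

| Architecture | $N_{\sf RF}$ | $N_{\sf PS}$ | $g_{\sf avg}/N$ at least |
|---|---|---|---|
| Fully connected | 11 | 180,224 | 0.995 |
| One chain per cell | 1,024 | 16,384 | 0.989 |
| Two stages | 11 | 27,648 | 0.985 |

This agrees with (21), by which two stages give $N_{\sf PS}=O(N)$ as long as $\alpha=O(N^{1/3})$.

## VIII. Extensions

### A. True Time Delay

Architectures with delay lines were left for further research in [1]. To include them, let

$$\mathbf W_{\sf a}(f)=\mathbf D_0(f)\mathbf W_1\mathbf D_1(f)\cdots\mathbf D_{K-1}(f)\mathbf W_K . \tag{23}$$

Each $\mathbf D_k(f)$ is diagonal. Its entries equal one except at a fixed set of nodes, which hold arbitrary tunable filters of modulus at most one. The nodes of layer $K$ may be RF chains, or delay lines fed passively by fewer chains as in [9].

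Call a node *selective* if it holds a filter or belongs to layer $K$, and let $M$ be the number of such nodes. App. E proves (17) with $M$ in place of $N_{\sf RF}$. Moreover, treating the outputs of the selective nodes as sources shows that the excitation lies in a frequency-independent subspace of dimension at most $M$. App. A then gives $M\ge\alpha^-$. The lower bound in (20) thus applies to chains and delay lines counted together.

In the other direction, take $R=1$, $T=\sqrt\epsilon/\pi$, and $V$ the constant functions. The approximation property of Sec. IV-A still holds, so the constructions carry over with $C\alpha$ in place of $\alpha^+$. The node of layer $K$ serving strip $i$ now needs only a scaled copy of the signal, delayed by $t_0+(i+\frac12)T$ plus a common constant. One chain, a tunable divider, and one delay line per node suffice. Hence (1) also governs the number of delay lines.

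### B. Near Field

The cells and the nested architecture use only that $\tau_n=\tau(\mathbf r_n)$ for some function satisfying $|\tau(\mathbf r)-\tau(\mathbf r')|\le\|\mathbf r-\mathbf r'\|$. By the triangle inequality, spherical wavefronts have this property. Their frequency-flat amplitude variations are absorbed into $b_n$.

The wirings behind (20) and (22) therefore attain a fraction $1-\epsilon$ of the digital gain at every focal point, with no added hardware. The lower bounds persist for any array that must also serve the far field.

### C. Radiated-Power Normalization

With power measured at the elements, the gain is the squared norm of the projection of $\mathbf a(f)$ onto the range of $\mathbf W_{\sf a}$ [1]. This permits arbitrarily large signals to cancel inside the network at no cost. All the upper bounds above are unaffected.

For the lower bounds, scale each stage to unit norm, and suppose that the nonzero singular values of $\mathbf W_{\sf a}$ are then at least $1/\kappa$. The gain (5) is at least $1/\kappa^2$ times the projection gain. Thus (12) and (17) hold with $\gamma=(1-\epsilon)/\kappa^2$, and the results stand for bounded $\kappa$.

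A weaker converse holds with no condition on the singular values. For $K=1$ and $\epsilon\le1/16$, App. F shows that

$$N_{\sf RF}\ge\frac1C\,\alpha^{1+\frac1{20d}}. \tag{24}$$

Even with free cancellation, a single stage cannot combine $O(\alpha)$ chains with $O(N)$ phase shifters.

## IX. Conclusion

The conflict between RF chains and phase shifters in a planar array is governed by the depth of its analog network. With one passive stage, no wiring improves on square subarrays by more than a logarithm, and Kakeya-shaped subarrays attain that logarithm. Each further stage changes the exponent according to (1). About $\log_2\log_2\alpha$ stages allow the minimum number of chains with about one phase shifter per element.

Two gaps remain. For $K\ge2$, the bounds on the number of phase shifters differ by up to $O((\ln N)^{2/3})$. For networks with unbounded internal cancellation, we do not know whether (24) can be raised to match (15). Multipath channels, multiple users, and the insertion loss that accumulates over stages also deserve study.

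## Appendix A

Let $\chi_t(f)=e^{-j2\pi ft}$, a unit vector in $L^2(I)$. The submatrix of $\mathbf B$ indexed by $S$ is the Gram matrix of $\{b_n\chi_{\tau_n}\}_{n\in S}$. Its nonzero eigenvalues are therefore those of the operator

$$\mathcal B_S=\sum_{n\in S}\chi_{\tau_n}\chi_{\tau_n}^*.$$

Also, for an orthogonal projector $\Pi$ on $L^2(I)$ and $0<\Delta\le1$, Parseval's identity gives

$$\sum_{i\in\mathbb Z}\|\Pi\chi_{t+i\Delta}\|^2=\frac{{\rm rank}\,\Pi}{\Delta}. \tag{25}$$

Suppose that the excitation lies in a frequency-independent subspace of dimension at most $M$. For (3), one can take $M=N_{\sf RF}$. Under either power normalization, $g_{\sf avg}$ is at most the sum of the $M$ largest eigenvalues of $\mathbf B$. That sum equals $\sum_n\|\Pi\chi_{\tau_n}\|^2$ for some $\Pi$ of rank at most $M$.

Take the endfire direction with $\theta=\pi/4$. There are $2\sqrt N-1$ distinct delays $t_i$, spaced by $\delta/\sqrt2$. By (25), the deficits $1-\|\Pi\chi_{t_i}\|^2\in[0,1]$ add up to some

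$$x\ge2\sqrt N-1-\sqrt2\,M/\delta .$$

The multiplicities of the delays, sorted increasingly, are $1,1,2,2,\ldots$, so the $i$th is at least $i/2$. Hence $N-g_{\sf avg}\ge\int_0^x\frac t2\,dt=x^2/4$. Squint-free operation forces $x\le2\sqrt{\epsilon N}$, and $M\ge\alpha^-$ follows.

## Appendix B

Let $m=|S|\ge1$ and $F(\boldsymbol\xi)=\sum_{n\in S}e^{-j2\pi\boldsymbol\xi^\top\mathbf r_n}$. At endfire, $\mathcal B_S$ has kernel $F((f-f')\mathbf u_\theta)$. Schur's test gives

$$\Lambda_\theta(S)\le\int_{-1}^1|F(t\mathbf u_\theta)|\,dt .$$

Averaging and passing from polar to Cartesian coordinates,

$$\frac1{2\pi}\int_0^{2\pi}\Lambda_\theta(S)\,d\theta\le\frac1\pi\int_{\|\boldsymbol\xi\|\le1}\frac{|F(\boldsymbol\xi)|}{\|\boldsymbol\xi\|}\,d\boldsymbol\xi .$$

The function $|F|$ has period $1/\delta\ge2$ in each coordinate, so the unit disk fits within one period. By Parseval's identity, the integral of $|F|^2$ over the disk is at most $m/\delta^2$.

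Split the disk at radius $\rho=\min\{1,1/(\delta\sqrt m)\}$. Use $|F|\le m$ inside and the Cauchy-Schwarz inequality outside. The average is then at most

$$2m\rho+\frac{\sqrt m}{\pi\delta}\sqrt{2\pi\ln\frac1\rho}\le\Big(2+\frac1{\sqrt\pi}\Big)\frac{\sqrt{m\ln(e+m\delta^2)}}{\delta},$$

which proves (8).

## Appendix C

Let $\omega=1+\epsilon/4$. Choose $h$ whose Fourier transform is smooth, equals $1/\omega$ on $I$, and vanishes outside $(-\omega/2,\omega/2)$. Poisson summation gives

$$e^{-j2\pi ft}=\sum_{k\in\mathbb Z}e^{-j2\pi fk/\omega}\,h(t-k/\omega),\qquad f\in I.$$

Since $h$ decays rapidly, there is a $T_0$ such that the terms with $|t-k/\omega|>T_0$ have total modulus at most $\sqrt\epsilon/2$, for every $t$.

Let $V$ be spanned by the functions $h(t-k/\omega)$ with $-T_0\le k/\omega\le T+T_0$. It has the required approximation property on $[0,T]$. The number $R$ of these functions is at most $\omega(T+2T_0)+1$, which is below $(1+\epsilon/2)T$ once $T$ is large enough.

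## Appendix D

The digit construction follows [14]–[16]. Let $J=\lceil\frac14\log_2s\rceil$ and $\sigma_i=2i/J-1$. Write $\theta=(l+t)/\sqrt s$, where $l$ is an integer and $t=\sum_{i\ge1}t_i2^{-i}\in[0,1)$ has binary digits $t_i$. There are at most $7\sqrt s$ values of $l$. Define

$$\psi(\theta)=\sqrt s\sum_{i\ge1}\sigma_it_i2^{-i}.$$

Then $|\psi(\theta)|\le\sqrt s\sum_{i\ge1}(2i+1)2^{-i}=5\sqrt s$.

Fix $l$ and a point $\mathbf r$ with $\|\mathbf r\|\le s$. The first two derivatives of $\mathbf u_\theta^\top\mathbf r$ with respect to $\theta$ are bounded by $s$. A Taylor expansion at $l/\sqrt s$ yields

$$\mathbf u_\theta^\top\mathbf r-\psi(\theta)=x_0+\sqrt s\sum_{i\ge1}(\sigma-\sigma_i)t_i2^{-i}+\eta(t),\qquad|\eta(t)|\le\tfrac12,$$

where $x_0$ and $\sigma\in[-1,1]$ do not depend on $t$.

Let $i_0\le J$ be the first positive index with $\sigma_{i_0}\ge\sigma$. For $i\ge i_0$,

$$0\le\sigma_i-\sigma\le\frac{2(i-i_0+1)}J .$$

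Once $t_1,\ldots,t_{i_0-1}$ are fixed, the value $\mathbf u_\theta^\top\mathbf r-\psi(\theta)$ is thus confined to an interval of length

$$1+\frac{2\sqrt s}J\sum_{i\ge i_0}(i-i_0+1)2^{-i}=1+\frac{8\sqrt s}J\,2^{-i_0}.$$

These digits can be chosen in $2^{i_0-1}\le s^{1/4}$ ways. Summing over $l$, all the values are covered by at most $7s^{3/4}$ intervals, of total length at most $7s^{3/4}+28s/J$. An interval of length $x$ produces at most $x/T+2$ strip indices, and (13) follows.

## Appendix E

We treat the general model (23). Let layer $k$ have $M_k$ selective nodes, so $M=\sum_kM_k$. Without filters, $M=N_{\sf RF}$. The bound (17) weakens as $K$ grows, so we may assume exactly $K$ stages.

### A. Thresholds

With $y$ as in (17), let $Z=2y\ln y$. Then $\ln Z\le2\ln y=Z/y$. Define

$$m_k=\frac{Z^{2^k-1}}{32^k},\qquad k=0,\ldots,K.$$

Since $\ln(e+m_k\delta^2)\le2^k\ln Z\le2^kZ/y$,

$$\Psi(m_k)\le\frac{3\,Z^{2^{k-1}}}{4^k\delta\sqrt y}=\frac{\gamma\,Z^{2^{k-1}}}{128\cdot4^k\,d}. \tag{26}$$

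Also, $m_0=1$ and $m_{k-1}/m_k=32\,Z^{-2^{k-1}}$ for $k\ge1$.

### B. Decomposition

For a node $v$ in layer $k\ge1$, let $o_v$ be its number of links toward layer $k-1$. Call it *heavy* if $o_vm_{k-1}>m_k$. No node of layer $0$ is heavy.

Let $\mathcal R_k$ be the set of nodes in layer $k$ that are heavy or selective. Let $\mathbf P_k$ be the diagonal projector onto the other nodes, so $\mathbf P_K=\mathbf 0$. Define

$$\mathbf Y_0=\mathbf I,\qquad\mathbf Y_k=\mathbf Y_{k-1}\mathbf P_{k-1}\mathbf W_k .$$

These matrices do not depend on $f$, and their columns have norm at most one.

By induction on $k$, column $v$ of $\mathbf Y_k$ is supported on a set $S_v$ that does not depend on the direction. In layer $0$, $|S_v|=1$. In layer $k\ge1$, $S_v$ is the union of the sets of the nodes outside $\mathcal R_{k-1}$ to which $v$ is linked. Hence $|S_v|\le o_vm_{k-1}$, and $|S_v|\le m_k$ unless $v$ is heavy.

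Let $\mathbf G_K=\mathbf I$ and $\mathbf G_k(f)=\mathbf D_k(f)\mathbf W_{k+1}\mathbf G_{k+1}(f)$. Then $\|\mathbf G_k(f)\|\le1$ and $\mathbf G_0=\mathbf W_{\sf a}$. For $k<K$ we have $\mathbf P_k\mathbf D_k=\mathbf P_k$, and so $\mathbf Y_k\mathbf P_k\mathbf G_k=\mathbf Y_{k+1}\mathbf G_{k+1}$. Telescoping gives

$$\mathbf W_{\sf a}(f)=\sum_{k=0}^K\mathbf Y_k(\mathbf I-\mathbf P_k)\mathbf G_k(f).$$

### C. Bound

Multiply on the left by $\mathbf a^*(f)$ and take norms in $L^2(I)$. The triangle inequality, the bound $\|\mathbf G_k(f)\|\le1$, and (7) yield, at every endfire direction,

$$\sqrt{\gamma N}\le\sum_{k=0}^K\Big(\sum_{v\in\mathcal R_k}\Lambda_\theta(S_v)\Big)^{1/2}.$$

After averaging over $\theta$, Jensen's inequality and (8) allow replacing $\Lambda_\theta(S_v)$ with $\Psi(|S_v|)$.

Because $\Psi(m)/m$ decreases, the heavy nodes of layer $k\ge1$ contribute at most

$$\sum_{v\text{ heavy}}\Psi(o_vm_{k-1})\le N_{\sf PS}\,m_{k-1}\frac{\Psi(m_k)}{m_k}\le\frac{\gamma N}{4^{k+1}}$$

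to the inner sum. The square roots of these terms add up to at most $\frac12\sqrt{\gamma N}$.

The remaining nodes of $\mathcal R_k$ contribute at most $M_k\Psi(m_k)$. By subadditivity of the square root, the Cauchy-Schwarz inequality, and (26),

$$\frac{\gamma N}4\le\Big(\sum_{k=0}^K\sqrt{M_k\Psi(m_k)}\Big)^2\le M\sum_{k=0}^K\Psi(m_k)\le\frac{\gamma M Z^{2^{K-1}}}{96\,d}.$$

Thus $M\ge24N_{\sf PS}/Z^{2^{K-1}}$, which implies (17).

## Appendix F

We combine (8) with the sampling argument of Katz and Trevisan for locally decodable codes [22]. App. A gives $N_{\sf RF}\ge\alpha/2$. Hence (24) is immediate if $\alpha$ is bounded, if $d>\ln\alpha$, or if $N_{\sf RF}>\alpha^{3/2}$. We may thus assume that $\alpha$ is large, $d\le\ln\alpha$, and $N_{\sf RF}\le\alpha^{3/2}$.

*Choice of direction.* Let $S_v$ be the elements linked to chain $v$. By (8) and the Cauchy-Schwarz inequality, some endfire direction has

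$$\sum_v\Lambda_\theta(S_v)\le\frac{3N}\alpha\sqrt{N_{\sf RF}\,d\ln(e+\alpha^2)}=O(N\alpha^{-1/4}\ln\alpha).$$

Fix that direction. Outside a set $H$ of at most $\alpha/200$ chains, $\Lambda_\theta(S_v)=O(N\alpha^{-5/4}\ln\alpha)$.

*Bins.* Place element $n$ in bin $i$ if $i/4$ is the multiple of $1/4$ nearest to $\tau_n$, with ties rounded up. At most $7\alpha$ bins are occupied. Along one of the two axes, consecutive delays differ by at least $\delta/\sqrt2$. Each bin therefore holds at most $\sqrt N\big(\frac{\sqrt2}{4\delta}+1\big)\le N/\alpha$ elements.

Within bin $i$, we have $\|\chi_{\tau_n}-\chi_{i/4}\|\le1/4$, and hence $|\langle\chi_{\tau_n},\chi_{i/4}\rangle|^2\ge1/2$. Testing $\mathcal B_{S_v}$ against $\chi_{i/4}$ shows that $S_v$ has at most $2\Lambda_\theta(S_v)$ elements in any bin.

*Good elements.* Let $w_v(f)$ be the entries of $\mathbf w(f)=\mathbf W_{\sf a}^{\dagger}\mathbf a(f)$, where $\dagger$ denotes the pseudoinverse. By hypothesis,

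$$\int_I\|\mathbf a(f)-\mathbf W_{\sf a}\mathbf w(f)\|^2df\le\frac N{16}.$$

Call element $n$ *good* if it has at most $4d$ links and $\chi_{\tau_n}$ is within $1/2$ of the span of $\{w_v:n\in S_v\}$. By Markov's inequality, each condition fails for at most $N/4$ elements, so at least $N/2$ are good.

Call a bin *rich* if it has at least $N/(28\alpha)$ good elements. The other bins hold at most $N/4$ good elements in total. At least $\alpha/4$ bins are therefore rich.

*Covering.* A set of chains *covers* a bin if it contains all the chains of some good element in that bin. If it covers bin $i$, the projector $\Pi$ onto the span of its functions $w_v$ satisfies $\|\Pi\chi_{i/4}\|^2\ge1-(3/4)^2=7/16$. By (25) with $\Delta=1/4$, a set of $m$ chains covers at most $10m$ bins.

Consider a rich bin not covered by $H$. Each of its good elements shares a chain outside $H$ with $O(dN\alpha^{-5/4}\ln\alpha)$ elements of the bin. Greedy selection gives $\Omega(\alpha^{1/4}/\ln^2\alpha)$ good elements, and so at least $\alpha^{1/5}$, no two of which share a chain outside $H$.

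Now add each chain to $H$ independently with probability $p=\alpha^{-1/(20d)}$. Each selected element has all its chains included with probability at least $p^{4d}=\alpha^{-1/5}$, independently within the bin. Every rich bin is thus covered with probability at least $1-1/e>1/2$. Taking expectations,

$$\frac\alpha8\le10\Big(\frac\alpha{200}+pN_{\sf RF}\Big),$$

which proves (24).
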